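# Deleting one line: a short proof that ℝ¹⁸ contains at most 60 equiangular lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greaves proved that ℝ¹⁸ contains at most 60 equiangular lines. He determined the spectrum of the Seidel matrix of 61 such lines and then excluded that spectrum. We give a proof that needs neither step: deleting a suitable line produces a determinant that is an odd integer of absolute value less than 1. The proof is self-contained and covers every common angle.

## 1. Introduction

Let $N(d)$ be the largest number of lines through the origin of $\mathbb R^d$ such that any two make the same angle. We give a new proof of the main bound of Greaves [2].

**Theorem.** $N(18)\le 60$.

### Previous results

Classical results of van Lint and Seidel [8] and of Neumann, Lemmens and Seidel [7] give $N(18)\le 61$. They also show that 61 lines would have common angle $\arccos(1/5)$. Greaves excludes this case in three stages.

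1. He bounds from below the multiplicity of an integer as an eigenvalue of a Seidel matrix $S$, and characterises equality. This is [2, Theorem 6.2], which restates a theorem of Greaves, Koolen, Munemasa and Szöllősi [3, Theorem 5.21].
2. He uses the factorisation of the characteristic polynomial modulo 2 to force equality. Hence $S$ has spectrum $\{[-5]^{43},[11]^9,[12]^1,[13]^8\}$ [2, Lemma 2.2, Corollary 6.4].
3. He excludes this spectrum by an inequality for Seidel matrices with four integer eigenvalues. That inequality comes from a semidefinite cubic polynomial in $S$, the parity of the diagonal of $S^3$, and the value of $\operatorname{tr}S^3$ [2, Lemmas 2.1 and 4.5, Corollary 4.6].

Stronger bounds are now known. Greaves and Syatriadi [4] proved $N(18)\le59$ by enumerating 44 candidate characteristic polynomials by computer and excluding each. A recent preprint of Djaljapayan, Liao and Yu [1] obtains $N(18)=57$, matching the construction in [5]. It uses lattices of rank 24 and exact computer calculations over thousands of root systems. Both arguments are much longer than that of [2], which is the simplest earlier proof of the Theorem that I know.

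### What is new

All three stages are replaced by one inequality with a short direct proof.

**Proposition.** *Let $v_1,\dots,v_n\in\mathbb R^d$ be such that every inner product $\langle v_i,v_j\rangle$, including those with $i=j$, is an odd integer. Put $F=\sum_i v_iv_i^{\mathsf T}$. Then, for every odd integer $t$ with $0<t<n$,*

$$\operatorname{tr}\big((tI-F)^2\big)\ \ge\ d .$$

For even $n$ this is essentially the argument of [3]. For odd $n$ that argument gives only $d-1$, and 61 lines in $\mathbb R^{18}$ would attain exactly that value. The new step gains the missing unit by deleting one vector.

Section 2 proves the Proposition. Section 3 deduces the Theorem and includes short proofs of the classical facts about the angle, so no result on equiangular lines is assumed. We do not reprove the stronger bounds of [1, 4], or the separate results of [2] on regular graphs in switching classes.

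## 2. Proof of the Proposition

Write $J$ for the all-ones matrix. In order $m$ we have $\det(I-J)=1-m$. For $F=\sum_i v_iv_i^{\mathsf T}$ we have

$$\operatorname{tr}F=\sum_i\langle v_i,v_i\rangle,\qquad \operatorname{tr}F^2=\sum_{i,j}\langle v_i,v_j\rangle^2. \tag{1}$$

**Lemma.** *Suppose that $t$ and all inner products of $v_1,\dots,v_m\in\mathbb R^d$ are odd integers. Then $\det\big(tI-\sum_{i=1}^m v_iv_i^{\mathsf T}\big)$ is an integer, and it is odd if $m$ is even.*

*Proof.* Let $V$ be the $d\times m$ matrix with columns $v_i$, so that $VV^{\mathsf T}=\sum_i v_iv_i^{\mathsf T}$. The Gram matrix $V^{\mathsf T}V$ has odd integer entries. The standard identity

$$x^m\det(xI-VV^{\mathsf T})=x^d\det(xI-V^{\mathsf T}V)$$

shows that $\det(xI-VV^{\mathsf T})$ has integer coefficients. Setting $x=t$ gives

$$\det(tI-VV^{\mathsf T})\equiv\det(I-J)=1-m \pmod 2. \qquad\square$$

*Proof of the Proposition.* Let $y_1,\dots,y_d$ be the eigenvalues of the symmetric matrix $Y=tI-F$. By (1), $\operatorname{tr}Y^2$ is an integer. So if the Proposition fails, then

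$$y_1^2+\dots+y_d^2\le d-1 .$$

The inequality of arithmetic and geometric means (AM–GM) gives $|\det Y|<1$. By the Lemma, $\det Y=0$ and $n$ is odd. Say $y_d=0$, with unit eigenvector $u$. By AM–GM again, $|y_1\cdots y_{d-1}|\le1$.

Since
$$\sum_{i=1}^n\langle u,v_i\rangle^2=u^{\mathsf T}Fu=t<n,$$
some $v_j$ satisfies $\langle u,v_j\rangle^2<1$. Delete this vector. Diagonalising $Y$ shows that its adjugate is $y_1\cdots y_{d-1}\,uu^{\mathsf T}$, so

$$
\begin{aligned}
\det\Big(tI-\sum_{i\ne j}v_iv_i^{\mathsf T}\Big)
&=\det(Y+v_jv_j^{\mathsf T})\\
&=\det Y+v_j^{\mathsf T}(\operatorname{adj}Y)\,v_j\\
&=y_1\cdots y_{d-1}\,\langle u,v_j\rangle^2 .
\end{aligned}
$$

The last expression has absolute value less than 1. But $n-1$ is even, so by the Lemma the determinant is an odd integer. This is a contradiction. $\square$

## 3. Proof of the Theorem

Suppose that $\mathbb R^{18}$ contains 61 equiangular lines. They cannot be mutually orthogonal, so their common angle is $\arccos(1/a)$ for some real $a>1$. Choose a vector $v_i$ on each line so that

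$$\langle v_i,v_i\rangle=a,\qquad \langle v_i,v_j\rangle=\pm1\quad(i\ne j).$$

Their Gram matrix $G$ has rank at most 18. By (1), the matrix $F=\sum_i v_iv_i^{\mathsf T}$ satisfies

$$\operatorname{tr}F=61a,\qquad \operatorname{tr}F^2=61(a^2+60).$$

### Step 1: $a\ne5$

If $a=5$, the Proposition applies with $t=17$ and gives

$$18\le\operatorname{tr}\big((17I-F)^2\big)=18\cdot17^2-34\cdot305+61\cdot85=17,$$

which is false.

This settles the case treated in [2]. The two remaining steps are classical.

### Step 2: $a\in\{3,5\}$

This step combines Neumann's argument [7, Theorem 3.4] with the relative bound [8].

The symmetric integer matrix $G-aI$ has eigenvalue $-a$ with multiplicity at least 43. Any other algebraic conjugate of $-a$ would be an eigenvalue of the same multiplicity, which is impossible since $2\cdot43>61$. Thus $a$ is a rational algebraic integer, and hence an integer.

If $a$ were even, a principal minor of $G$ of order 20 would be congruent to $\det(I-J)=-19$ modulo 2. It would then be nonzero, contradicting $\operatorname{rank}G\le18$. So $a$ is odd.

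Finally, Cauchy–Schwarz gives $(\operatorname{tr}F)^2\le18\operatorname{tr}F^2$. This says $43a^2\le1080$, so $a\le5$.

### Step 3: $a\ne3$

This step is a short form of the pillar argument of Lemmens and Seidel [7].

Suppose $a=3$. Change signs so that $\langle v_1,v_i\rangle=1$ for all $i>1$. Since $J+2I$ is nonsingular, $G\ne J+2I$, so we may assume $\langle v_2,v_3\rangle=-1$. After replacing $v_1$ by $-v_1$, the vectors $v_1,v_2,v_3$ have pairwise inner products $-1$. Choose orthonormal coordinates on $\mathbb R^{18}=\mathbb R^3\oplus\mathbb R^{15}$ in which

$$v_1=(1,-1,-1;\,0),\qquad v_2=(-1,1,-1;\,0),\qquad v_3=(-1,-1,1;\,0).$$

Write any other $v_i$ as $(p;w)$. Its inner products with $v_1,v_2,v_3$ determine $p$, and the eight sign patterns give

$$p\in\{\pm(1,1,1),\ \pm e_1,\ \pm e_2,\ \pm e_3\}.$$

If $p=\pm(1,1,1)$ then $w=0$, which accounts for at most one line. So, after sign changes, at least 57 of the vectors have the form $(e_k;w)$ with $\langle w,w\rangle=2$. Divide them into three classes according to $k$.

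For distinct members of one class, $\langle w,w'\rangle=\pm1-1\in\{0,-2\}$, so $w$ and $w'$ are orthogonal or opposite. The vectors $w$ of a class therefore lie on mutually orthogonal axes of $\mathbb R^{15}$, with at most two on each axis. In particular a class has at most 30 members, so at least two classes are nonempty.

For members of different classes, $\langle w,w'\rangle=\pm1$. Fix a class and take $w'$ from another class. The projection of $w'$ on each axis of the fixed class has squared length $1/2$. Since $\langle w',w'\rangle=2$, there are at most four such axes. Hence every class has at most 8 members, and $57\le24$, a contradiction.

Steps 1–3 leave no value of $a$. Therefore $N(18)\le60$. $\blacksquare$

## 4. Comparison and credit

Two ingredients come from the earlier proof. The use of AM–GM on shifted eigenvalues is from [3]. The reduction modulo 2 in the Lemma goes back to Neumann [7], and a polynomial version, credited to Haemers, is [2, Lemma 2.2]. Principal submatrices of order $n-1$ also appear, through enumeration of their characteristic polynomials, in [4, 5, 6]. The shifted operator $F-16I$ is used in [1].

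The new idea is to delete a vector nearly orthogonal to a null vector of $tI-F$. This removes the multiplicity bound and its equality case, the determination of the spectrum, the semidefinite cubic, and all use of $S^3$. The only numerical facts needed for the angle $\arccos(1/5)$ are

$$\operatorname{tr}\big((17I-F)^2\big)=17<18=d\qquad\text{and}\qquad t=17<61=n.$$
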